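\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1: }\textit{#2}\medskip}

\begin{document}

\begin{center}
{\large\bf Neutrino Splitting and Matrix-Valued Dispersion Relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

\noindent
We show that a high energy neutrino can be stable against splitting only if it lies on the lowest branch of its dispersion relation. This holds for arbitrary momentum dependence, flavor mixing, CPT violation and neutrino-antineutrino mixing, even when no group velocity exceeds the corresponding phase velocity. If another branch is lower by an energy $g$ at momentum $P$, and the group velocities have a spread $W$, the width is at least $G_F^2g^7/(20160\pi^3W^4P^2)$. It is at least $G_F^2g^5/(960\pi^3W^2)$ if the two states carry the same conserved lepton number. Both exponents are optimal, and Lorentz-violating corrections to the weak vertex can only increase the width. We also find a necessary and sufficient condition for no massless state to split: up to a constant potential, the Hamiltonian must be flavor blind, CPT even and subadditive. For example, if KM3-230213A was an extragalactic muon or tau neutrino, its survival limits a subluminal dimension six coefficient of the electron neutrino to $3\times10^{-37}\,{\rm GeV}^{-2}$.

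\section{Motivation}

A neutrino with a Lorentz-violating dispersion relation may lose energy by emitting an electron-positron pair \cite{cg}, or by splitting into two neutrinos and an antineutrino \cite{mattingly}. Ciuffoli, Evslin, Bi and Zhang \cite{cebz} showed that the second process requires the group velocity to exceed the phase velocity at or below the momentum of the parent. For a correction $aP^k$ to the energy they estimated a rate of order $a^3G_F^2E^{2+3k}$. A related selection rule had been found for phonons by Lax, Hu and Narayanamurti \cite{lax}. The coefficient in the rate was later obtained in the collinear approximation by Carmona, Cort\'es, Relancio and Reyes \cite{carmona}. Together with pair emission, splitting now yields very strong limits on superluminal propagation \cite{satunin,km3liv,carmona2}, thanks to the event KM3-230213A \cite{km3}.

The criterion of Ref.~\cite{cebz} describes a single branch, shared by all neutrinos and antineutrinos, and the rates of Ref.~\cite{carmona} describe flavor blind power laws. However the general neutrino Hamiltonian is a $6\times6$ matrix \cite{km}. Its eigenvectors may vary with the momentum and may be superpositions of neutrinos and antineutrinos. That a faster species can decay into a slower one is an idea going back to Coleman and Glashow \cite{coleman}, and flavor dependent splitting was considered in Ref.~\cite{mattingly}. The closest precedent for what follows is the calculation of Somogyi, N\'andori and Jentschura \cite{somogyi}, in which each mass eigenstate has its own constant velocity. We know of no stability criterion or rate for a general matrix.

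A second difficulty is that the dispersion relation does not determine the rate. Bezrukov and Lee \cite{bl} found that Lorentz violation in the weak vertex contributes at the same order, and they remarked that some model might therefore reduce or cancel the leading term. Such a cancellation would undermine the limits just mentioned.

In this note we treat both problems. Sec.~\ref{split} determines which states split and bounds their widths from below, for any matrix and any vertex. Sec.~\ref{km3sec} applies the result to coefficients which the single branch criterion would leave unconstrained. The width formula on which these sections rely is derived in Sec.~\ref{rate}, where we will also see that the cancellation cannot occur.

\section{Neutrino splitting}\label{split}

\subsection{Which dispersion relations?}

Consider $N$ active flavors and fix a direction of motion. At each momentum $p$ there are $N$ neutrino states $|\alpha\rangle$ and $N$ antineutrino states $|\bar\alpha\rangle$. Their Hamiltonian is $p+H(p)$, where $H$ is a continuous, Hermitian $2N\times2N$ matrix. It may depend smoothly on the direction, and arbitrarily on the density of a uniform medium. We call its eigenvalues $\omega_1(p)\leq\dots\leq\omega_{2N}(p)$ the branches of the dispersion relation. Neutrino masses are neglected until Subsec.~\ref{ratesub}.

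We work at tree level and at leading order in $\epsilon\sim\|H\|/p\ll1$, in the Fermi regime $\epsilon P^2\ll M_Z^2$. A state will be called stable if its splitting width vanishes at this order.

Let a normalized eigenvector $a$ of $H(P)$ decay into eigenvectors $b_i$ of $H(x_iP)$, where $x_1+x_2+x_3=1$. The energy left over for transverse motion is
\beq
\Delta=\omega_a(P)-\omega_{b_1}(x_1P)-\omega_{b_2}(x_2P)-\omega_{b_3}(x_3P). \label{delta}
\eeq
We write $\Delta_+=\max(\Delta,0)$ and $\int dx$ for the integral $\int dx_2\,dx_3$ over the triangle $x_i\geq0$. Three facts will be established in Sec.~\ref{rate}. First, with the Standard Model vertex the width is
\beq
\Gamma_a=\frac{G_F^2P^2}{144\pi^3}\int dx\sum_{b_1,b_2,b_3}w_{b_1b_2b_3}(x)\,\Delta_+^3 , \label{master}
\eeq
where the weights $w\geq0$ are given explicitly in Eq.~(\ref{weights}). The integrand is continuous on the closed triangle and symmetric in the $x_i$. Second, Lorentz violation in the vertex adds a non-negative term to (\ref{master}), supported on $\Delta>0$. Third, for \emph{every} choice of $a$ and $b_1$,
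\beq
\sum_{b_2,b_3}w_{b_1b_2b_3}(x)\geq x_2^2+x_3^2 . \label{overlap}
\eeq
If $a$ and $b_1$ are both neutrinos, or both antineutrinos, the right hand side may be replaced by $2x_1$.

The inequality (\ref{overlap}) says that no selection rule protects any state from decaying into any other. This is not a matter of kinematics, since with mixing several amplitudes lead to the same final state and may interfere destructively.

\subsection{Splitting kinematics}

Suppose that $H(0)=0$ and that for $p\leq P$ the velocity matrix obeys
\beq
v_-\leq\frac{dH}{dp}\leq v_+ ,\qquad W=v_+-v_->0. \label{vel}
\eeq
No monotonicity or convexity is assumed, and the matrices $H(p)$ need not commute.

\claim{1}{Every state which is not on the lowest branch splits. More precisely, with $g_b=(\omega_a(P)-\omega_b(P))_+$,
\beq
\Gamma_a\geq\frac{G_F^2}{20160\,\pi^3\,W^4P^2}\sum_b g_b^7 . \label{seven}
\eeq
If $H$ conserves lepton number and $a$ has a definite lepton number, then also
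\beq
\Gamma_a\geq\frac{G_F^2}{960\,\pi^3\,W^2}{\sum_b}'g_b^5 , \label{five}
\eeq
where the primed sum runs over the states with the same lepton number as $a$.}

To see this, keep only the three disjoint regions of the triangle in which some $x_i$ exceeds $1/2$. They contribute equally. In $\Delta$, replace the energies of daughters 2 and 3 by those of the highest branch, which can only lower it. The sum over $b_2$ and $b_3$ is then bounded by (\ref{overlap}), and we obtain
\beq
\begin{split}
\Gamma_a\geq\frac{G_F^2P^2}{48\pi^3}\int_{x_1>1/2}dx\,(x_2^2+x_3^2)\sum_b\big[&\omega_a(P)-\omega_b(x_1P)\\
&-\omega_{2N}(x_2P)-\omega_{2N}(x_3P)\big]_+^3 .
\end{split}\label{lower}
\eeq
Let $y=1-x_1$. Integrating (\ref{vel}) gives the matrix inequalities $H(x_1P)\leq H(P)-v_-yP$ and $v_-p\leq H(p)\leq v_+p$. Ordered eigenvalues respect such inequalities. So whenever $g_b>0$ the bracket in (\ref{lower}) is at least $g_b-yWP$, and the ratio $r=g_b/(WP)$ is at most one.

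At fixed $y$ the integral of $x_2^2+x_3^2$ is $2y^3/3$. Setting $y=rt$ and keeping only $t<1/2$, the contribution of $b$ is at least
\beq
\frac{G_F^2P^2}{72\pi^3}\,g_b^3r^4\int_0^{1/2}t^3(1-t)^3dt=\frac{G_F^2P^2}{72\pi^3}\,\frac{g_b^3r^4}{280},
\eeq
which proves (\ref{seven}). If lepton number is conserved we order the eigenvalues within the block containing $a$ and use the weight $2x_1$. At fixed $y$ this integrates to $2y(1-y)\geq2rt(1-t)$, and the contribution of $b$ is at least
\beq
\frac{G_F^2P^2}{24\pi^3}\,g_b^3r^2\int_0^{1/2}t(1-t)^4dt=\frac{G_F^2P^2}{24\pi^3}\,\frac{19}{640}\,g_b^3r^2 .
\eeq
As $19/640>1/40$, this proves (\ref{five}).

What of the lowest branch? Here the argument of Refs.~\cite{cebz,lax} applies. If the group velocity of $p+\omega_1(p)$ does not exceed its phase velocity for any $p\leq P$, then $\omega_1(p)/p$ is nonincreasing. Every daughter has $\omega_{b_i}(x_iP)\geq x_i\,\omega_1(P)$, and so $\Delta\leq0$. In this case a state is stable if and only if it is on the lowest branch.

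We can now settle the question for the operators of any one dimension $d\geq4$ in the Standard-Model Extension \cite{km}. These give $H=p^kC$, where $k=d-3$ and $C$ is a direction dependent Hermitian matrix with eigenvalues $c_1\leq\dots\leq c_{2N}$.

\claim{2}{For $H=p^kC$ with $k>1$, the state $a$ is stable if and only if $c_a=c_1\leq0$. For $k=1$ it is stable if and only if $c_a=c_1$. Every other state has a width $\Gamma_a=F_a(C)\,G_F^2P^{2+3k}$, where $F_a>0$ is given by (\ref{master}) and is homogeneous of degree three in $C$.}

The scaling is read from (\ref{master}). Claim 1 and the previous paragraph cover all cases except $k>1$ and $c_a=c_1>0$. In that case the $b=1$ bracket in (\ref{lower}) is at least $P^k(c_1y-c_{2N}y^k)$, which is positive at small $y$.

\subsection{When does nothing split?}

We next allow a potential, such as the one felt by neutrinos in matter. Thus $H(0)=Q$, where $Q$ acts on neutrinos as an arbitrary Hermitian matrix $V$ and on antineutrinos as $-V^*$.

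\claim{3}{All states with momenta $P\leq P_0$ are stable if and only if, in this range,
\beq
H(p)=Q+f(p)\,{\bf 1},\qquad f(p+q)\leq f(p)+f(q) \label{class}
\eeq
for a single real function $f$.}

The weak vertex is invariant under flavor rotations, so we may take $V$ to be diagonal with entries $V_\alpha$. If (\ref{class}) holds, every channel is of the form $\nu_\alpha\to\nu_\alpha\nu_\beta\bar\nu_\beta$ or its conjugate. The potentials cancel and $\Delta=f(P)-\sum_if(x_iP)\leq0$.

Conversely, assume that all of the widths vanish. The integrand of (\ref{master}) is continuous and non-negative, so it vanishes everywhere, including the corner $x_1=1$. There daughters 2 and 3 may be taken to be flavor states, and $b=b_1$ is an eigenvector of $H(P)$. We will see in Subsec.~\ref{wsub} that the pair $\nu_\beta\bar\nu_\gamma$ then has weight $|\langle b|S_{\beta\gamma}|a\rangle|^2$, where
\beq
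S_{\beta\gamma}=\delta_{\beta\gamma}\Lambda+|\gamma\rangle\langle\beta|-|\bar\beta\rangle\langle\bar\gamma| \label{S}
\eeq
and $\Lambda$ is the lepton number. Therefore $\langle b|S_{\beta\gamma}|a\rangle\neq0$ implies $\omega_a-\omega_b\leq V_\beta-V_\gamma$. But $S_{\beta\gamma}^\dagger=S_{\gamma\beta}$, and so the stability of $b$ implies the opposite inequality. We conclude that
\beq
[S_{\beta\gamma},H(P)]=(V_\beta-V_\gamma)\,S_{\beta\gamma}.
\eeq

The matrix $Q$ satisfies the same relation, so $H(P)-Q$ commutes with every $S_{\beta\gamma}$. Since $\sum_\beta S_{\beta\beta}=(N+1)\Lambda$, it does not mix neutrinos with antineutrinos. Each of its two blocks then commutes with all $N\times N$ matrices. Hence it equals a number $f(P)$ on neutrinos and a number $\bar f(P)$ on antineutrinos, with $f(0)=\bar f(0)=0$.

Finally, the channel $\nu_\alpha\to\nu_\alpha\nu_\alpha\bar\nu_\alpha$ has the weight $4(1-x_3)^2$, which is positive inside the triangle. Its absence requires, by continuity also on the boundary,
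\beq
f(P)\leq f(x_1P)+f(x_2P)+\bar f(x_3P).
\eeq
At $x_3=1$ this gives $f\leq\bar f$, and the conjugate channel gives $\bar f\leq f$. At $x_3=0$ it gives the inequality in (\ref{class}). This completes the proof.

The necessity of (\ref{class}) holds for any vertex. Its sufficiency holds for any vertex which conserves $Q$, and so for every vertex if $V=0$. Notice that a potential by itself causes no splitting. The constant shift in the Lagrangian used for the OPERA estimate of Ref.~\cite{cebz} is such a potential. The rate found there requires instead that antineutrinos be shifted in the same direction as neutrinos, as the kinematics of that calculation assume.

\subsection{Splitting rate}\label{ratesub}

When $H$ is diagonal in flavor and lepton number, with entries $\omega_\alpha$ and $\bar\omega_\alpha$, Eq.~(\ref{master}) becomes
\beq
\begin{split}
\Gamma_\alpha=\frac{G_F^2P^2}{24\pi^3}\sum_\beta(1+\delta_{\alpha\beta})\int dx\,(1-x_3)^2\big[&\omega_\alpha(P)-\omega_\alpha(x_1P)\\
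&-\omega_\beta(x_2P)-\bar\omega_\beta(x_3P)\big]_+^3 .
\end{split}\label{diag}
\eeq
For power laws, each term with $\beta\neq\alpha$ agrees with Eq.~(18) of Ref.~\cite{carmona}. We will use (\ref{diag}) to show that Claim 1 cannot be substantially improved. In both of the following examples $A,\eta>0$, and we take $\eta\to0$, so that $WP\to3AP^3$. We will need the identity $1-\sum_ix_i^3=3\prod_i(1-x_i)$.

First let $H=-Ap^3-\eta p\,\Pi$, where $\Pi$ projects onto the neutrino and antineutrino of one flavor. All states are subluminal and all group velocities are below the phase velocities. A neutrino of another flavor has $g=\eta P$, and its only open channel has
\beq
\Delta=(1-x_1)\left[g-3AP^3(1-x_2)(1-x_3)\right].
\eeq
The corner $x_2=1$ dominates. The integral in (\ref{diag}) tends to $\int_0^\infty y\,(g-yWP)_+^3dy$ and the width to $G_F^2g^5/(480\pi^3W^2)$, which is twice the bound (\ref{five}).

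Next let $H=-Ap^3+\eta p^2\Lambda$. A neutrino lies $g=2\eta P^2$ above all $N$ antineutrinos, and
\beq
\Delta=(1-x_1)(1-x_2)\left[g-3AP^3(1-x_3)\right].
\eeq
Only the corner $x_3=1$ is open. The integral tends to $\int_0^\infty y^3(g-yWP)_+^3dy$ and the width to $(N+1)G_F^2g^7/(3360\pi^3W^4P^2)$. For $N=3$ this is eight times the bound (\ref{seven}). Thus both exponents are optimal, and neither bound can be freed of its dependence on $W$.

Masses of order $m$ and a potential $V$ change $\Delta$ by at most $4\|V\|+(m^2/2P)(1+\sum_i1/x_i)$. The proof of Claim 1 uses fractions $x_2$ and $x_3$ of order $g/(WP)$. Its bounds are therefore unaffected so long as $g\gg\|V\|$ and $g\gg m\sqrt W$.

\section{Splitting and KM3NeT}\label{km3sec}

According to Claim 2, a neutrino whose own dispersion relation is exactly relativistic will split if any other branch is subluminal. To illustrate this, we turn on one isotropic coefficient of the electron flavor at a time. In the notation of Ref.~\cite{km}, at even $d$ both $\nu_e$ and $\bar\nu_e$ have $\omega=-\mathring c^{(d)}_{ee}p^k$, and we consider the subluminal sign $\mathring c^{(d)}_{ee}>0$. At odd $d$ they have $\omega=\pm\mathring a^{(d)}_{ee}p^k$, and we allow either sign.

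Denote the coefficient by $\kappa$. By (\ref{diag}), every muon or tau neutrino or antineutrino emits $\nu_e\bar\nu_e$ pairs at a rate
\beq
\Gamma\geq\frac{G_F^2P^{2+3k}}{24\pi^3}\,|\kappa|^3I_k,\qquad
I_k=\int dx\,(1-x_3)^2\left[x_3^k+(-1)^dx_2^k\right]_+^3 . \label{Ik}
\eeq
At odd $d$ the roles of $x_2$ and $x_3$ in the bracket depend on the sign of $\kappa$ and on the lepton number of the parent, and we have kept the smaller of the two integrals. The substitution $x_{3,2}=y(1\pm t)/2$ makes all of them elementary. The same integrals at $d=5$ arise in electron decay \cite{electron}.

We assume that KM3-230213A was produced by a muon or tau neutrino or antineutrino. We take $P=72$~PeV, the lower end of its 90\% energy interval \cite{km3}, and an extragalactic distance $L=10$~Mpc, as in Ref.~\cite{satunin}. Following Ref.~\cite{km3liv} we require that $L$ not exceed ten decay lengths. This is a survival criterion and not a confidence limit. It gives
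\beq
|\kappa|\,P^{k-1}\leq\left(\frac{240\pi^3}{G_F^2P^5L\,I_k}\right)^{1/3}\simeq2.6\times10^{-22}\,I_k^{-1/3},
\eeq
and so the following limits, rounded upwards.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l}
$d$&$I_k$&\multicolumn{1}{c}{limit}\\\hline
5&$1/1200$&$|\mathring a^{(5)}_{ee}|<4\times10^{-29}\ {\rm GeV}^{-1}$\\
6&$661/80080$&$\mathring c^{(6)}_{ee}<3\times10^{-37}\ {\rm GeV}^{-2}$\\
7&$1.34\times10^{-4}$&$|\mathring a^{(7)}_{ee}|<2\times10^{-44}\ {\rm GeV}^{-3}$\\
8&$3.36\times10^{-3}$&$\mathring c^{(8)}_{ee}<7\times10^{-53}\ {\rm GeV}^{-4}$
\end{tabular}
\end{center}

A galactic source at 10~kpc would weaken these by a factor of ten. At the limits $g\sim10^{-13}$~GeV, $m\sqrt W\lesssim10^{-20}$~GeV and $\epsilon P^2\sim10^{-5}\,{\rm GeV}^2$, so our approximations are well satisfied.

How do these compare with other constraints? The stability of PeV electrons bounds subluminal, flavor universal coefficients \cite{electron}. In our normalization those limits are $6\times10^{-23}\,{\rm GeV}^{-1}$ at $d=5$ and $4\times10^{-28}\,{\rm GeV}^{-2}$ at $d=6$. For the electron flavor coefficients the table is stronger by six and nine orders of magnitude. IceCube's flavor analysis \cite{icecube} is more sensitive still, but its table of limits includes these coefficients only for sources which emit purely electron neutrinos, and not for pion decay. The argument above does not refer to the flavor composition at the source.

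\section{Splitting decay rate}\label{rate}

It remains to derive the three facts quoted in Sec.~\ref{split}. The collinear expansion follows Ref.~\cite{carmona}. However we will keep the angular dependence of the amplitude itself, as it determines the interference between different helicity assignments and with vertex corrections.

\subsection{Notation}

Daughter $i$ has longitudinal momentum $x_iP$. Its direction is described by a complex number $z_i$, whose modulus is the angle from the parent and whose phase is chosen so that the unit left-handed spinor is $\xi_i\simeq(z_i/2,1)$. Conservation of transverse momentum and of energy read
\beq
\sum_ix_iz_i=0,\qquad\frac P2\sum_ix_i|z_i|^2=\Delta . \label{cons}
\eeq
The angles are thus of order $\sqrt\epsilon$, except in a strip $x_i\lesssim\epsilon$ which does not contribute at leading order. In particular, $H$ may be evaluated along the direction of the parent.

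In terms of the Jacobi coordinates
\beq
u_1=\sqrt{\frac{x_1x_2}{1-x_3}}\,(z_1-z_2),\qquad u_2=\sqrt{\frac{x_3}{1-x_3}}\,z_3
\eeq
the solutions of (\ref{cons}) form the 3-sphere $|u_1|^2+|u_2|^2=2\Delta/P$. The transverse measure is $P^4x_1x_2x_3\,d^2u_1d^2u_2$, and the integral of the energy delta function over $u_1$ and $u_2$ is $4\pi^2\Delta_+/P^2$. For an amplitude $\mathcal A$ between states of unit density, the golden rule gives
\beq
\Gamma_a=\frac1{3!}\,\frac{P^4}{8\pi^3}\int dx\,x_1x_2x_3\sum_{b_1,b_2,b_3}\Delta_+\av{|\mathcal A|^2}, \label{golden}
\eeq
where $\av{\cdot}$ is the uniform average over the sphere.

The rescaled angles $\zeta_i=z_i\sqrt{P/2\Delta}$ are linear functions on the unit sphere in $\mathbb C^2$. With $G_{ij}=\delta_{ij}/x_i-1$, their moments are
\beq
\av{\zeta_i\zeta_j^*}=\frac{G_{ij}}2,\qquad
\av{\zeta_i\zeta_j\zeta_l^*\zeta_m^*}=\frac{G_{il}G_{jm}+G_{im}G_{jl}}6 .
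\eeq
For each cyclic permutation $(ijl)$ of $(123)$ define $Y_l=\sqrt{6x_1x_2x_3}\,(\zeta_i^*-\zeta_j^*)\zeta_l$. The contraction of $\zeta_l$ with $\zeta_i^*-\zeta_j^*$ vanishes, so each quartic average has a single term, and
\beq
\begin{gathered}
\av{Y_l}=\av{Y_l^2}=0,\qquad\av{|Y_l|^2}=(1-x_l)^2,\\
\av{Y_iY_j}=-x_l,\qquad\av{Y_iY_j^*}=x_ix_j .
\end{gathered}\label{gram}
\eeq

\subsection{Amplitude}

Using $\bar\sigma^\mu_{AB}\bar\sigma_{\mu CD}=2\varepsilon_{AC}\varepsilon_{BD}$, the normal ordered interaction due to $Z$ exchange is
\beq
\frac{G_F}{\sqrt2}\sum_{\alpha,\beta}(\psi_\alpha^\dagger\bar\sigma^\mu\psi_\alpha)(\psi_\beta^\dagger\bar\sigma_\mu\psi_\beta)
=\sqrt2\,G_F\sum_{\alpha,\beta}(\psi_\alpha\varepsilon\psi_\beta)^\dagger(\psi_\alpha\varepsilon\psi_\beta).
\eeq
Each mode of $\psi$ is $\xi\,(Be^{i\vec p\cdot\vec x}+D^\dagger e^{-i\vec p\cdot\vec x})$, where $B$ annihilates a neutrino and $D^\dagger$ creates an antineutrino. As $\xi_i\varepsilon\xi_j=(z_i-z_j)/2$ and the parent has $z_0=0$, the terms which turn one particle into three are
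\beq
\frac{G_F}{\sqrt2}\left[(z_1^*-z_2^*)z_3\,B^\dagger_{\alpha2}B^\dagger_{\beta1}D^\dagger_{\beta3}B_{\alpha0}
+(z_1-z_2)z_3^*\,D^\dagger_{\alpha2}D^\dagger_{\beta1}B^\dagger_{\beta3}D_{\alpha0}\right],
\eeq
summed over flavors and momenta. Write the parent as $a=\sum_\alpha(a^+_\alpha|\alpha\rangle+a^-_\alpha|\bar\alpha\rangle)$. Antisymmetrizing in the daughters, we find, up to an overall sign,
\beq
\mathcal A=\frac{G_F\,\Delta}{P\sqrt{3x_1x_2x_3}}\,\langle b_1b_2b_3|\Psi_a\rangle , \label{amp}
\eeq
where
\beq
\begin{split}
\Psi_a=\sum_{(ijl)}\sum_{\alpha,\beta}\Big[&a^+_\alpha\,Y_l\,\big(|\alpha\rangle_i|\beta\rangle_j+|\beta\rangle_i|\alpha\rangle_j\big)|\bar\beta\rangle_l\\
+\,&a^-_\alpha\,Y_l^*\,\big(|\bar\alpha\rangle_i|\bar\beta\rangle_j+|\bar\beta\rangle_i|\bar\alpha\rangle_j\big)|\beta\rangle_l\Big]
\end{split}\label{psi}
\eeq
and the first sum is over the three cyclic permutations. Inserting (\ref{amp}) in (\ref{golden}) yields Eq.~(\ref{master}) with
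\beq
w_{b_1b_2b_3}=\av{\,|\langle b_1b_2b_3|\Psi_a\rangle|^2\,}. \label{weights}
\eeq

The integrand of (\ref{master}) is the average of $\langle\Psi_a|\hat\Delta_+^3|\Psi_a\rangle$, where $\hat\Delta=\omega_a(P)-\sum_iH(x_iP)$ and the $i$th term acts on the $i$th daughter. The averages (\ref{gram}) are polynomials and $\hat\Delta_+^3$ is a continuous function of $\hat\Delta$. So the integrand is continuous on the closed triangle, even where branches cross. If $H$ is diagonal, the final state $\nu_\alpha\nu_\beta\bar\nu_\beta$ has weight $(1-x_3)^2$ and six orderings for $\beta\neq\alpha$, and weight $4(1-x_3)^2$ and three orderings for $\beta=\alpha$. This gives (\ref{diag}).

\subsection{Corrections to the vertex}

The amplitude (\ref{amp}) is of order $\epsilon$, because it vanishes quadratically in the angles. Lorentz-violating corrections to the $Z$ couplings, to the $Z$ propagator and to the spinors, and new four-neutrino operators, can therefore compete with it. We allow any such corrections which are of order $\epsilon$ and smooth in the directions of the momenta. Being already of order $\epsilon$, they may be evaluated at $z_i=0$. Thus
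\beq
\mathcal A\longrightarrow\mathcal A+\sqrt2\,G_F\,K_{b_1b_2b_3}(x),
\eeq
where $K$ is model dependent but is constant on the sphere. On the other hand $\mathcal A$ is a linear combination of the $Y_l$ and $Y_l^*$, which average to zero. The two terms cannot interfere, and by (\ref{golden}) the width increases by
\beq
\delta\Gamma_a=\frac{G_F^2P^4}{24\pi^3}\int dx\,x_1x_2x_3\sum_{b_1,b_2,b_3}\Delta_+|K_{b_1b_2b_3}|^2\geq0 . \label{contact}
\eeq
Among all models with a given $H$, the unmodified vertex therefore has the smallest width. The same argument applies to electron-positron emission far above threshold, whose amplitudes have the same angular form. This excludes the cancellation contemplated in Ref.~\cite{bl}.

As a check, let a neutrino of constant velocity $1+u$ emit a relativistic pair of another species, so that $\Delta=uP(1-x_1)$. Model I of Ref.~\cite{bl} has $K=0$. Model II contracts the currents with the metric of the superluminal neutrino, so $|K|=u$. In units of $G_F^2P^5u^3/(24\pi^3)$, Eqs.~(\ref{diag}) and (\ref{contact}) give
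\beq
\int dx\,(1-x_3)^2(1-x_1)^3=\frac{17}{210},\qquad6\int dx\,x_1x_2x_3(1-x_1)=\frac7{210}.
\eeq
The two widths are in the ratio $17:24$, as are the coefficients $17/420$ and $2/35$ found in Ref.~\cite{bl}. Terms linear in the velocity difference, like (\ref{contact}), were also found for constant velocities in Ref.~\cite{somogyi}.

\subsection{The weights}\label{wsub}

Finally we prove (\ref{overlap}). Let $b=b_1$ have components $b^\pm$. The left hand side of (\ref{overlap}) is the averaged squared norm of $\Psi_a$ after its first factor is contracted with $b$. This norm may be computed in the flavor basis for daughters 2 and 3, where it separates into four sectors.

If both are neutrinos, only the term of (\ref{psi}) with $l=1$ and $a^+$ contributes. It gives $Y_1$ times the symmetrized tensor $a^+_\beta b^{-*}_\gamma+a^+_\gamma b^{-*}_\beta$, whose squared norm is at least $2|a^+|^2|b^-|^2$. The sector with two antineutrinos is similar. Together these contribute at least
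\beq
2(1-x_1)^2\left(|a^+|^2|b^-|^2+|a^-|^2|b^+|^2\right). \label{like}
\eeq

If daughter 2 is $\nu_\beta$ and daughter 3 is $\bar\nu_\gamma$, the amplitude is $Y_3M^+_{\beta\gamma}+Y_2^*M^-_{\beta\gamma}$, where
\beq
M^+_{\beta\gamma}=(b^{+\dagger}a^+)\,\delta_{\beta\gamma}+a^+_\beta b^{+*}_\gamma,\qquad
M^-_{\beta\gamma}=(b^{-\dagger}a^-)\,\delta_{\beta\gamma}+b^{-*}_\beta a^-_\gamma .
\eeq
By (\ref{gram}) its mean square is
\beq
(1-x_3)^2|M^+_{\beta\gamma}|^2+(1-x_2)^2|M^-_{\beta\gamma}|^2-2x_1{\rm Re}\,M^+_{\beta\gamma}M^{-*}_{\beta\gamma}. \label{unlike}
\eeq
At $x_1=1$ this is $|M^+_{\beta\gamma}-M^-_{\beta\gamma}|^2=|\langle b|S_{\beta\gamma}|a\rangle|^2$, the weight used in the proof of Claim 3.

The last sector is obtained by exchanging $x_2$ and $x_3$ in (\ref{unlike}). We add the two, sum over flavors and use $(1-x_2)^2+(1-x_3)^2=x_2^2+x_3^2+2x_1$ to obtain
\beq
(x_2^2+x_3^2)\left(\|M^+\|^2+\|M^-\|^2\right)+2x_1\|M^+-M^-\|^2 , \label{squares}
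\eeq
where $\|M\|^2$ is the sum of the squared moduli of the entries. Now
\beq
\|M^\pm\|^2=(N+2)\,|b^{\pm\dagger}a^\pm|^2+|a^\pm|^2|b^\pm|^2\geq|a^\pm|^2|b^\pm|^2 ,
\eeq
and $2(1-x_1)^2\geq x_2^2+x_3^2$. The sum of (\ref{like}) and (\ref{squares}) is therefore at least
\beq
(x_2^2+x_3^2)\left(|a^+|^2+|a^-|^2\right)\left(|b^+|^2+|b^-|^2\right), \label{final}
\eeq
which is (\ref{overlap}). If $a$ and $b$ are both neutrinos then $M^-=0$, and the last term of (\ref{squares}) alone is at least $2x_1$. The same holds for two antineutrinos, with $M^+=0$.

\section{Conclusion}

A group velocity above the phase velocity is only one of two causes of neutrino splitting. The other is a gap between branches. Whenever Lorentz violation distinguishes flavors, distinguishes neutrinos from antineutrinos or mixes them, by more than a constant potential, some massless state is unstable. The rate is bounded below in terms of the gap and the spread of velocities, whatever the vertex may be.

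These results have definite limits. They do not constrain a flavor blind, CPT even, concave dispersion relation. Nor can a single event constrain all entries of $H$ at once, because it may have traveled on the lowest branch. This is why Sec.~\ref{km3sec} used coefficients for which that branch has the electron flavor.

\subsection{Applications for neutrino splitting}

Ref.~\cite{cebz} mentions conversion into sterile states as a way to evade decay constraints. In a uniform medium Claim 1 extends to this case. Enlarge $H$ by any number of sterile states, and let $\sigma_a$ be the squared norm of the active part of $a$. Only active parts enter (\ref{psi}), so by (\ref{final}) the right hand side of (\ref{overlap}) is multiplied by $\sigma_a\sigma_{b_1}$. For any normalized active state $\chi$ one has $\sigma_b\geq|\langle b|\chi\rangle|^2$. By Jensen's inequality, the sum over $b$ in (\ref{lower}) is then at least $\sigma_a$ times a single term with $\omega_b(x_1P)$ replaced by $\langle\chi|H(x_1P)|\chi\rangle$. The rest of the proof is unchanged, and
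\beq
\Gamma_a\geq\frac{\sigma_a\,G_F^2}{20160\,\pi^3\,W^4P^2}\,\big(\omega_a(P)-\langle\chi|H(P)|\chi\rangle\big)_+^7 .
\eeq
So sterile mixing suppresses the bound by just one power of the active fraction, which also controls the production and the detection of the state.

\subsection{Experimental signatures}

Splitting between branches need not produce a spectral cutoff. Take $H=p^kC$ with all $c_a\leq0$, and neglect redshift. Follow a unit of momentum through the cascade, passing at each splitting to daughter $i$ with probability $x_i$. The branching ratios do not depend on $p$, and by the proof of Claim 1 the probability of reaching the lowest branch at each step is bounded away from zero. With probability one the unit of momentum therefore ends on the lowest branch, in a particle with a fraction $X$ of the original momentum, and the distribution of $X$ is independent of $p$.

Once the cascade is complete, an injected spectrum $p^{-s}$ with $s\geq2$ has been multiplied by the mean of $X^{s-2}$. For $s=2$ the total flux is unchanged. However it now lies entirely on the lowest branch. The absence of a cutoff was noted for flavor blind CPT violation in Ref.~\cite{stecker}, and a similarly pure final state results from ordinary neutrino decay \cite{beacom}. Here the rate grows as $P^{2+3k}$, so the signature would be a flavor composition which becomes that of the lowest branch \emph{above} a fairly sharp energy.

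\begin{thebibliography}{99}

\bibitem{cg} A.~G.~Cohen and S.~L.~Glashow, ``Pair creation constrains superluminal neutrino propagation,'' Phys.\ Rev.\ Lett.\ {\bf107} (2011) 181803.

\bibitem{mattingly} D.~M.~Mattingly, L.~Maccione, M.~Galaverni, S.~Liberati and G.~Sigl, ``Possible cosmogenic neutrino constraints on Planck-scale Lorentz violation,'' arXiv:0911.0521.

\bibitem{cebz} E.~Ciuffoli, J.~Evslin, X.~Bi and X.~Zhang, ``Neutrino splitting and density-dependent dispersion relations,'' arXiv:1112.3551.

\bibitem{lax} M.~Lax, P.~Hu and V.~Narayanamurti, ``Spontaneous phonon decay selection rule: N and U processes,'' Phys.\ Rev.\ B {\bf23} (1981) 3095.

\bibitem{carmona} J.~M.~Carmona, J.~L.~Cort\'es, J.~J.~Relancio and M.~A.~Reyes, ``Decay of superluminal neutrinos in the collinear approximation,'' Phys.\ Rev.\ D {\bf107} (2023) 043001, arXiv:2210.02222.

\bibitem{satunin} P.~Satunin, ``Ultra-high-energy event KM3-230213A constraints on Lorentz invariance violation in neutrino sector,'' arXiv:2502.09548.

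\bibitem{km3liv} KM3NeT Collaboration, ``KM3NeT constraint on Lorentz-violating superluminal neutrino velocity,'' Commun.\ Phys.\ {\bf8} (2025) 457.

\bibitem{carmona2} J.~M.~Carmona, J.~L.~Cort\'es and M.~A.~Reyes, ``Superluminal constraints from ultra-high-energy neutrino events,'' arXiv:2512.08523.

\bibitem{km3} KM3NeT Collaboration, ``Observation of an ultra-high-energy cosmic neutrino with KM3NeT,'' Nature {\bf638} (2025) 376.

\bibitem{km} V.~A.~Kosteleck\'y and M.~Mewes, ``Neutrinos with Lorentz-violating operators of arbitrary dimension,'' Phys.\ Rev.\ D {\bf85} (2012) 096005.

\bibitem{coleman} S.~Coleman and S.~L.~Glashow, ``High-energy tests of Lorentz invariance,'' Phys.\ Rev.\ D {\bf59} (1999) 116008.

\bibitem{somogyi} G.~Somogyi, I.~N\'andori and U.~D.~Jentschura, ``Neutrino splitting for Lorentz-violating neutrinos: detailed analysis,'' arXiv:1904.10505.

\bibitem{bl} F.~Bezrukov and H.~M.~Lee, ``Model dependence of the bremsstrahlung effects from the superluminal neutrino at OPERA,'' Phys.\ Rev.\ D {\bf85} (2012) 031901.

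\bibitem{electron} M.~Bustamante, J.~M.~Carmona, J.~L.~Cort\'es, A.~Gkioni and M.~A.~Reyes, ``Electron stability constrains neutrino time delays,'' arXiv:2607.01339.

\bibitem{icecube} IceCube Collaboration, ``Search for quantum gravity using astrophysical neutrino flavour with IceCube,'' arXiv:2111.04654.

\bibitem{stecker} F.~W.~Stecker, S.~T.~Scully, S.~Liberati and D.~Mattingly, ``Searching for traces of Planck-scale physics with high energy neutrinos,'' Phys.\ Rev.\ D {\bf91} (2015) 045009.

\bibitem{beacom} J.~F.~Beacom, N.~F.~Bell, D.~Hooper, S.~Pakvasa and T.~J.~Weiler, ``Decay of high-energy astrophysical neutrinos,'' Phys.\ Rev.\ Lett.\ {\bf90} (2003) 181301.

\end{thebibliography}

\end{document}
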